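# The complexity of liveness in Petri nets, for every conflict structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *shape* of a cluster of a Petri net is the matrix of weights on its arcs from places to transitions. The weighted choice-free, join-free, equal-conflict and asymmetric-choice nets are all defined by a set of admissible shapes. For every set of shapes, we determine the complexity of liveness, and of liveness together with boundedness. Each problem is in P, coNP-complete, PSPACE-complete or Ackermann-complete, and the case can be read off from the shapes. If all conflicts are equal, both problems are in coNP, for arbitrary weights. Any unequal conflict makes them PSPACE-hard, and together with any join it makes them Ackermann-complete. In particular, liveness is Ackermann-complete for *bounded* ordinary asymmetric-choice nets. Hence neither Commoner's theorem nor the rank theorem has an extension to that class which yields a primitive recursive test. The main construction stores bits in the order in which transitions fire, and turns this order into token counts by means of a winding number.

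## 1 Introduction

The structure theory of Petri nets seeks to decide behavioural properties without exploring the state space. Its two best-known successes concern ordinary free-choice nets. Commoner's theorem [Com72] characterises their liveness by siphons and traps, and this property is coNP-complete [JLL77]. The rank theorem decides in polynomial time whether such a net is live and bounded [DE95].

These results have been extended in two directions: by allowing weights, and by allowing conflicts that are not free.

For weights, Sandring and Starke [SS82] generalised Commoner's theorem, but the decision problem behind their criterion is equivalent to reachability. Teruel and Silva [TS96] developed the theory of equal-conflict nets, with an emphasis on bounded ones. Recently, Best, Devillers, Jančar and Ošťádal [BDJO26] proved that liveness of weighted T-systems, which have no conflicts at all, is coNP-complete.

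For conflicts, the first class beyond free choice is that of the asymmetric-choice (or simple) nets. There Commoner's condition is sufficient but not necessary, and the known exact characterisations refer to the reachable markings; see [JCL04].

We determine how far the theory can go in both directions.

**Main result.** Let Γ be any set of shapes. A *Γ-net* is a net whose clusters all have their shapes in Γ. Its arcs from transitions to places are unrestricted. We say that Γ has

- a *join* if it admits a transition with two input places;
- a *choice* if it admits a place with two output transitions;
- a *weight* if it admits an arc of weight at least 2 from a place to a transition;
- an *unequal conflict* if it admits two transitions that share an input place but have different multisets of inputs.

**Theorem 5.7** is the following classification.

| Unequal conflict | Other features of Γ | Live? | Live and bounded? |
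|---|---|---|---|
| no | no weight; not both a join and a choice | in P | in P |
| no | no weight; a join and a choice | coNP-complete | in P |
| no | a weight | coNP-complete | coNP-complete |
| yes | no join | PSPACE-complete | PSPACE-complete |
| yes | a join | Ackermann-complete | Ackermann-complete |

Two of its ingredients are of independent interest.

- **Theorem 4.6.** Liveness is Ackermann-complete for ordinary asymmetric-choice nets that are promised to be bounded. In particular, deciding whether a Petri net is live and bounded is Ackermann-complete. The special case given by soundness of workflow nets is only EXPSPACE-complete [BMO22].
- **Theorem 3.2.** In every equal-conflict net, bounded or not, non-liveness is certified by a siphon and a solution of integer linear inequalities.

The main difficulty lies in Theorem 4.6. Reductions to liveness usually make a net live by flooding it with tokens, which destroys boundedness. Without flooding, the simulation must never get stuck by accident and must keep using all its transitions. But asymmetric choice forbids the usual way of branching on two values, a restriction familiar from Patil's cigarette smokers problem [Pat71]. We therefore let each gate fire *all* rows of its truth table, the correct row first. A rotor with three positions then makes one or two full turns, depending on the order of its calls, and this drives the counters.

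**What was known.** The first two rows of the table are essentially classical. The lower bound in the third row is derived from [BDJO26]. For its upper bound, the closest results are the state-equation criteria for bounded equal-conflict nets [TS96], for certain nets with one shared place [HBDL20], and for weighted T-systems [BDJO26]. Weighted conflict-free nets are also studied in [Wei15].

Mayr and Weihmann [MW16] proved PSPACE-completeness for the class of all weighted join-free nets. We use their upper bound and show that any single unequal shape is already hard. Liu [Liu20] proved that soundness of safe asymmetric-choice workflow nets is PSPACE-complete. We know of no stronger lower bound for bounded asymmetric-choice nets. The form of our classification follows Schaefer's theorem on satisfiability [Sch78].

**Organisation.** Section 2 fixes the notation and lists the results we use. Section 3 proves the upper bounds. Section 4 treats asymmetric choice. Section 5 transfers the lower bounds to arbitrary shapes and proves the classification.

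## 2 Preliminaries

**Nets.** A *net* is a triple $N=(S,T,F)$ with disjoint finite sets of *places* and *transitions* and a weight function $F\colon (S\times T)\cup(T\times S)\to\mathbb N$. For a node $x$, put ${}^\bullet x=\{y: F(y,x)>0\}$ and $x^\bullet=\{y:F(x,y)>0\}$, and extend this to sets by union. The net is *ordinary* if all weights are at most 1.

A *marking* is a vector $M\in\mathbb N^S$. It *enables* $t$ if $M(s)\ge F(s,t)$ for all $s$. Firing $t$ then adds $C(s,t)=F(t,s)-F(s,t)$ tokens to each place $s$. So a firing sequence with Parikh vector $X\in\mathbb N^T$ leads from $M$ to $M+CX$. We write transitions as reactions, such as $t\colon p+2q\to r$.

A transition is *dead* at $M$ if it occurs in no firing sequence from $M$. It is *live* in $(N,M_0)$ if it is dead at no reachable marking. The marked net is *live* if all its transitions are live, and *bounded* if it has finitely many reachable markings. A place is *safe* if it never holds more than one token.

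A set $Z\subseteq S$ is a *siphon* if ${}^\bullet Z\subseteq Z^\bullet$, and a *trap* if $Z^\bullet\subseteq{}^\bullet Z$. A trap that holds a token can never be emptied.

**Clusters and shapes.** Join $s$ and $t$ by an undirected edge whenever $F(s,t)>0$. A *cluster* is a connected component of this graph that has at least one edge. Its *shape* is the matrix $(F(s,t))$, with a row for each of its places and a column for each of its transitions, up to reordering. Nodes that lie in no cluster are allowed in every Γ-net.

In these terms, a join is a column with two non-zero entries, and a choice is such a row. A weight is an entry of at least 2. An unequal conflict is a shape with two different columns.

A net without unequal conflicts is an *equal-conflict net*. In such a net, all transitions of a cluster are enabled at the same markings. The ordinary equal-conflict nets are the (extended) *free-choice nets*. A net is *asymmetric-choice* if $p^\bullet\cap q^\bullet\neq\emptyset$ implies $p^\bullet\subseteq q^\bullet$ or $q^\bullet\subseteq p^\bullet$, for all places $p,q$.

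**The problems.** Given a marked Γ-net, Live(Γ) asks whether it is live, and LiveBounded(Γ) asks whether it is live and bounded. The set Γ is fixed and may be infinite. The input is promised to be a Γ-net, and its numbers are written in binary. Ackermann-completeness refers, as usual, to primitive recursive reductions [Sch16]. All other reductions take polynomial time.

**Results that we use.** A *counter automaton* is a finite automaton whose edges increment one counter, decrement one counter, or do nothing. Counters must stay non-negative. A run is *accepting* if it leads from the initial to the final state with all counters zero at both ends. Let $\Phi_0(x)=x+1$ and $\Phi_{i+1}(x)=\Phi_i^{\,x+1}(x)$, where the exponent denotes iteration.

- **(K1)** The existence of an accepting run is Ackermann-hard [CO21, Ler21].
- **(K2)** There is a primitive recursive function $h$ such that an automaton of size $n$ with an accepting run has one of length at most $\Phi_{h(n)}(h(n))$. This follows from the bound on shortest runs in [LS19].
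- **(K3)** For arbitrary nets, liveness is decidable in Ackermannian time [Hac74, LS19], and boundedness is in EXPSPACE [Rac78].
- **(K4)** For nets in which each transition has at most one input place, liveness and boundedness are in PSPACE [MW16].
- **(K5)** For ordinary free-choice nets, liveness is coNP-hard [JLL77], and liveness together with boundedness is in P [DE95].
- **(K6)** Liveness is coNP-hard for nets that consist of a single directed circuit and in which every transition produces as many tokens as it consumes [BDJO26]. Such nets are bounded.

## 3 Blocking certificates and the upper bounds

Until Proposition 3.5, $(N,M_0)$ is a marked equal-conflict net.

**Definition 3.1 (blocking certificate).** A *blocking certificate* consists of a non-empty set $U\subseteq T$, a place $s_u\in{}^\bullet u$ for each $u\in U$, and a vector $Y\in\mathbb N^T$, such that
$$
{}^\bullet s_u\cup s_u^\bullet\subseteq U\qquad\text{and}\qquad (M_0+CY)(s_u)<F(s_u,u)\qquad\text{for all }u\in U .
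$$
The vector $M_0+CY$ may have negative entries.

**Theorem 3.2 (characterisation).** *A transition $t$ is not live iff there is a blocking certificate with $t\in U$.*

*Idea.* For rings, [BDJO26] uses the least action principle: a certificate bounds every firing sequence. In the presence of choices this fails. We instead regard $Y$ as a budget and resolve the choices within it.

*Proof.* Suppose that $t$ is not live. Among the reachable markings at which $t$ is dead, choose one, $M$, whose set $U$ of dead transitions is maximal. Then every transition outside $U$ is live at $M$.

Since conflicts are equal, $s^\bullet\subseteq U$ for every $s\in{}^\bullet U$. So from $M$ onwards, the places in ${}^\bullet U$ lose no tokens. Each such place with an input transition outside $U$ can be given arbitrarily many tokens. Fill these places in turn, until each has enough tokens for its output transitions, and call the resulting marking $M'$.

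Every $u\in U$ is disabled at $M'$, so it has an input place $s_u$ with $M'(s_u)<F(s_u,u)$. By the choice of $M'$, we have ${}^\bullet s_u\subseteq U$. Let $Y$ be the Parikh vector of a firing sequence from $M_0$ to $M'$. This gives a certificate.

Conversely, let a certificate be given. Consider the firing sequences from $M_0$ in which each $u\in U$ occurs at most $Y(u)$ times. Let $\sigma$ be one with the largest total number of occurrences from $U$. We claim that all of $U$ is dead after $\sigma$.

Otherwise there is a firing sequence $\sigma\tau u$ with $u\in U$ in which $\tau$ avoids $U$. Let $X$ be the Parikh vector of $\sigma\tau$. After $\sigma\tau$, every $v\in s_u^\bullet$ is enabled, because $u$ is. The maximality of $\sigma$ gives $X(v)=Y(v)$ for all these $v$. Moreover, $X(v)\le Y(v)$ for all $v\in{}^\bullet s_u$. Hence
$$
(M_0+CX)(s_u)\le (M_0+CY)(s_u)<F(s_u,u),
$$
which contradicts the enabledness of $u$. ∎

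Commoner's theorem follows, with arbitrary weights on the output arcs. Call a siphon *proper* if it is non-empty and each of its places has an output transition.

**Lemma 3.3 (cf. [Com72]).** *Suppose that $F(s,t)\le1$ for all places $s$ and transitions $t$. Then $(N,M_0)$ is live iff every proper siphon contains a trap marked at $M_0$.*

*Proof.* If the net is not live, the places $s_u$ in the first half of the preceding proof form a proper siphon that is empty at $M'$. It therefore contains no trap marked at $M_0$.

Conversely, let $Z_0$ be a proper siphon without a marked trap. As long as $Z_{i-1}$ is not a trap, choose $z_i\in Z_{i-1}$ and $t_i\in z_i^\bullet$ with $t_i^\bullet\cap Z_{i-1}=\emptyset$, and put $Z_i=Z_{i-1}\setminus\{z_i\}$. This ends with an unmarked, possibly empty, trap $Z_k$.

The transition $t_i$ decreases $z_i$ and increases no place of $Z_{i-1}$. Choose multiplicities for $t_k,t_{k-1},\dots,t_1$ in this order, each large enough, and let $Y$ be the resulting vector. Then $M_0+CY\le0$ on $Z_0$. With $U=Z_0^\bullet$ and $s_u\in Z_0\cap{}^\bullet u$, this is a blocking certificate. ∎

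**Lemma 3.4 (cf. [TS96]).** *A live equal-conflict net is unbounded iff some $X\in\mathbb N^T$ satisfies $CX\ge0$ and $CX\neq0$.*

*Proof.* An unbounded net has such an $X$, by the lemmas of König and Dickson.

Suppose that $X$ exists although the net is live and bounded. Restrict the net to a connected component containing a place $s_0$ with $(CX)(s_0)>0$. A connected, live and bounded net is strongly connected ([DE95, Thm. 2.25]; see [JBDO26] for weights). So every node lies in a cluster.

Some cycle of the reachability graph contains all transitions. Its Parikh vector $Z$ is strictly positive and satisfies $CZ=0$. For large $k$, the vector $Y=kZ-X$ is strictly positive, with $CY\le0$ and $(CY)(s_0)<0$.

Call a cluster *deficient* if $CY$ is negative at one of its places. We modify $Y$ over the rationals, keeping it strictly positive and keeping $CY=0$ on the places of all non-deficient clusters.

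If a non-deficient cluster exists, strong connectedness gives an arc from a transition $t$ of a deficient cluster to a place of a non-deficient one. Decrease $Y(t)$ slightly. Negative entries of $CY$ stay negative, no entry outside the cluster of $t$ increases, and at least one more cluster becomes deficient.

Eventually all clusters are deficient. A large integer multiple of $Y$ then gives a blocking certificate in which $U$ is the set of all transitions of the component. This contradicts liveness. ∎

**Proposition 3.5 (upper bounds).** *All upper bounds in the table of Section 1 hold.*

*Proof.* The last two rows follow from (K3) and (K4). So let Γ have no unequal conflict.

To show non-liveness, guess $U$, the places $s_u$ and the vector $Y$. The conditions on $Y$ form an integer linear system, so a solution of polynomial size exists if any does [Pap81]. To show that the net is not both live and bounded, guess either a blocking certificate or a vector $X$ as in Lemma 3.4. Thus both problems are in coNP.

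Now assume also that Γ has no weight. Let $N_1$ be $N$ with all positive weights replaced by 1. By Lemma 3.3, $N$ is live iff $N_1$ is. Every firing sequence of $N_1$ is one of $N$. If $F(t,s)\ge2$, each occurrence of $t$ in it leaves a surplus token on $s$ in $N$. So a live and bounded Γ-net is ordinary, and LiveBounded(Γ) is in P by (K5).

It remains to test the condition of Lemma 3.3 in two cases. Recall that the largest siphon and the largest trap inside a set of places can be computed by repeated deletion.

*No choice.* Let $Z$ be a minimal proper siphon that is not a trap. Then the only output transition of some $s\in Z$ has no output in $Z$. So $Z\setminus\{s\}$ is a siphon, which forces $Z=\{s\}$ and ${}^\bullet s=\emptyset$. Hence the net is not live iff it has an unmarked proper siphon, or a place with an output transition and no input transition.

*No join.* A siphon containing $s$ contains the set $Z(s)$ of all places that have a path to $s$, including $s$. In that case $Z(s)$ is itself a siphon. So it suffices to test the sets $Z(s)$ with $s^\bullet\neq\emptyset$. ∎

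## 4 The lower bound for asymmetric choice

We reduce from a kind of counter machine whose control is a Boolean circuit.

**Definition 4.1 (probe machines).** A *probe machine* with $n\ge1$ state bits and $d\ge0$ counters has a Boolean circuit computing a map
$$
(x,p)\mapsto(x',y,z),\qquad x,x'\in\{0,1\}^n,\quad p,y,z\in\{0,1\}^d .
$$
Its configurations are the pairs $(x,v)\in\{0,1\}^n\times\mathbb N^d$ with $x_1=0$, and one of them is initial.

A *step* from $(x,v)$ chooses any $p\in\{0,1\}^d$ with $p\le v$, evaluates the circuit, and puts $v'_j=v_j+y_j+z_j-1$ for all $j$. The step *fails* if $x'_1=1$ or some $v'_j$ is negative. Otherwise it leads to $(x',v')$.

The machine *can fail* if some step from a reachable configuration fails. It is *finite* if it has finitely many reachable configurations.

Thus a probe bit $p_j=1$ proves that counter $j$ is positive, whereas $p_j=0$ proves nothing.

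**Proposition 4.2.** *Deciding whether a probe machine can fail is (a) PSPACE-hard for $d=0$, and (b) Ackermann-hard for finite machines.*

*Proof.* (a) Let $x$ encode a configuration of a deterministic polynomial-space Turing machine. The circuit computes the next configuration and sets $x'_1=1$ upon acceptance.

(b) We first turn a counter automaton into one that has no infinite run, without changing whether an accepting run exists. We use a weak computer in the style of [MM81]. By (K2), compute $k$ such that only runs of length at most $\Phi_k(k)$ need to be considered.

Add counters $a_0,\dots,a_k,b,b'$. The new automaton first sets $a_k=1$ and $b=k$. It then performs any number of operations of the following two kinds:

- decrement $a_0$ and increment $b$;
- for some $i<k$, decrement $a_{i+1}$ and increment $a_i$; then repeat "decrement $b$, increment $b'$ and $a_i$" any number of times; then repeat "decrement $b'$, increment $b$" any number of times.

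Each operation terminates and decreases $(a_k,\dots,a_0)$ lexicographically. So this phase has no infinite run. If we always decrement the non-zero $a_i$ of least index and exhaust both inner loops, the value $\Phi_k^{a_k}\circ\dots\circ\Phi_0^{a_0}(b)$ is preserved. So the phase can end with $b=\Phi_k(k)$.

Next the given automaton is run, and $b$ is decremented with each of its steps. From its final state we move to a new final state, where the added counters can be decremented freely. The new automaton has an accepting run iff the given one has. All its runs are finite, so by König's lemma it has finitely many reachable configurations.

We simulate it by a probe machine. The machine has the counters of the automaton, a counter that holds their sum, and further counters that stay at 1. The probe bits of these last counters are arbitrary, and they name either an edge or a special action *test*.

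A named edge is executed if it leaves the current state and does not decrement a counter whose probe bit is 0. The action *test* is executed if the current state is final. It decrements the sum counter regardless of the probes, and enters a state in which nothing changes any more. In all other cases the step changes nothing. The bit $x_1$ is always 0.

This machine is finite. It can fail iff the final state is reachable with sum zero. Now apply (K1). ∎

**Baton nets.** A *baton net* is an ordinary marked net whose places are divided into *sites* and *guards*, as follows.

- Each transition has exactly one input site, exactly one output site, and one or two input guards.
- Each guard has exactly one output transition.
- The sites together hold one token, the *baton*.

Baton nets are asymmetric-choice: of two places with a common output transition, at least one is a guard.

A *script* with base site $h$ is a list of *commands* $\langle G;s\rangle$, where $G$ is a set of guards and $s$ is a site. Its $i$-th command is the transition
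$$
h+\mathit{pc}_i\ \to\ s+\mathit{pc}_{i+1}+\textstyle\sum_{g\in G}g ,
$$
where the $\mathit{pc}_i$ are new guards. The last command marks $\mathit{pc}_1$ if the script is *cyclic*, and none of the script's $\mathit{pc}_i$ otherwise. A transition *starts* the script by marking $\mathit{pc}_1$ and sending the baton to $h$.

**Layers.** By inserting copies, we arrange the circuit of a probe machine in layers $L_1,\dots,L_m$ of *cells*, with $m\ge4$. Layer indices are taken modulo $m$, so $L_0=L_m$.

- $L_1$ consists of a copy of each cell of $L_0$, and of $d$ *probe cells* for the bits $p_j$.
- For $k\ge2$, each cell of $L_k$ computes COPY, NOT or NAND of cells of $L_{k-1}$.
- $L_{m-1}$ consists of COPY cells for the bits of $x',y,z$. The cells for $y_j$ and $z_j$ are the two *actuators* of counter $j$. No cell reads them.
- $L_m$ consists of $n$ *state cells*, which copy $x'$.

All cells other than probe cells are *logic cells*. Each of the three logic functions takes both values.

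**Construction 4.3 (the net $N_{\mathcal M}$).** Let $\mathcal M$ be a probe machine. The baton net $N_{\mathcal M}$ has a site $\mathit{home}$, a guard $\mathit{cnt}_j$ for each counter, and the following parts.

*Rows.* Each cell $\gamma$ has sites $\mathit{in}_\gamma$, $\mathit{out}_{\gamma,0}$ and $\mathit{out}_{\gamma,1}$. If $\gamma$ is a logic cell with $\ell$ inputs and function $f$, then for each $\alpha\in\{0,1\}^\ell$ it has the transition
$$
\mathit{row}_{\gamma,\alpha}\colon\quad \mathit{in}_\gamma+g_{\gamma,\alpha,1}+\dots+g_{\gamma,\alpha,\ell}\ \to\ \mathit{out}_{\gamma,f(\alpha)} .
$$
We put $n_{\gamma,b}=|f^{-1}(b)|\ge 1$. The probe cell $\gamma$ of counter $j$ has the transitions
$$
\mathit{no}_\gamma\colon\ \mathit{in}_\gamma+g_{\gamma,0}\to\mathit{out}_{\gamma,0},\qquad
\mathit{yes}_\gamma\colon\ \mathit{in}_\gamma+g_{\gamma,1}+\mathit{cnt}_j\to\mathit{out}_{\gamma,1},
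$$
and we put $n_{\gamma,0}=1$ and $n_{\gamma,1}=4$.

*Wheels.* Each site $\mathit{out}_{\gamma,b}$ has its own guards $w_i$, for $i$ modulo $n_{\gamma,b}$, and the transitions
$$
\mathit{out}_{\gamma,b}+w_i\ \to\ \mathit{home}+w_{i+1}.
$$
When the transition with $i=0$ fires, we say that $\gamma$ *emits* $b$. This transition also marks every guard $g_{\gamma',\alpha,r}$ such that $\gamma$ is the $r$-th input of $\gamma'$ and $\alpha_r=b$.

*Rotors.* Each actuator of counter $j$ has its own sites $\mathit{back}$ and $s_i$, and guards $r_i$ and $e_i$, for $i$ modulo 3. They come with the transitions
$$
\mathit{turn}_i\colon\ s_{i+1}+r_i\to s_i+r_{i+1},\qquad \mathit{exit}_i\colon\ s_i+e_i\to\mathit{back}.
$$
The transition $\mathit{turn}_0$ also puts a token on $\mathit{cnt}_j$. The rotor has three scripts $[0\,1]$, $[1\,2]$ and $[2\,0]$ with base $\mathit{back}$, where
$$
[i\,i']=\langle\emptyset;s_i\rangle\ \langle\{e_i\};s_{i'}\rangle\ \langle\{e_{i'}\};\mathit{home}\rangle .
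$$
When the actuator emits 0 or 1, it starts $[0\,1]$ or $[1\,2]$, respectively, instead of sending the baton to $\mathit{home}$.

*The check.* When the first state cell emits 0, it also marks a guard $\mathit{ok}$. There is a site $\mathit{check}$ with the transition $\mathit{check}+\mathit{ok}\to\mathit{home}$.

*The master.* The following commands *open* and *close* a cell.

| | open $\gamma$ | close $\gamma$ |
|---|---|---|
| logic cell with $\ell$ inputs | $\langle\emptyset;\mathit{in}_\gamma\rangle$ | $2^\ell-1$ times $\langle\emptyset;\mathit{in}_\gamma\rangle$ |
| probe cell of counter $j$ | $\langle\{g_{\gamma,0},g_{\gamma,1}\};\mathit{in}_\gamma\rangle$ | $\langle\{\mathit{cnt}_j\};\mathit{in}_\gamma\rangle$ |

The master is the following cyclic script with base $\mathit{home}$. One pass through it, up to the return of the baton after the last command, is a *round*.

1. For $k=1,2,\dots,m$: open all cells of $L_k$, then close all cells of $L_{k-1}$.
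2. For each rotor in turn, start its script $[2\,0]$.
3. For each probe cell $\gamma$, execute $\langle\{g_{\gamma,1}\};\mathit{in}_\gamma\rangle$ three times.
4. Execute $\langle\emptyset;\mathit{check}\rangle$.

*Markings.* The marking $M(x,v)$ puts $v_j$ tokens on $\mathit{cnt}_j$, and one token on each of the following places:

- $\mathit{home}$ and the guard $\mathit{pc}_1$ of the master;
- the guard $w_0$ of each wheel, and the guards $r_0,e_0$ of each rotor;
- for the $i$-th state cell $\gamma$ and its copy $\gamma'\in L_1$, the guards $g_{\gamma,1-x_i,1}$ and $g_{\gamma',x_i,1}$.

All other places are empty. The initial marking is the one that belongs to the initial configuration of $\mathcal M$.

**How the net works.** A cell emits its value when it is opened, and the opposite bit when it is closed. So only the order of the two emissions carries information. The rotors turn this order into a number of tokens.

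**Lemma 4.4 (the rotor).** *Suppose that, of the guards of a rotor, exactly $r_0$ and $e_0$ are marked, with one token each. Run its scripts in the order $[1\,2],[0\,1],[2\,0]$ or in the order $[0\,1],[1\,2],[2\,0]$. Then all steps are forced, each script returns the baton to $\mathit{home}$, and the rotor ends in its original marking. All its transitions occur, and none of its guards ever holds two tokens. The transition $\mathit{turn}_0$ occurs twice in the first case and once in the second.*

*Proof.* Say that the rotor has *position* $\rho$ if, among the $r_i$ and $e_i$, exactly $r_\rho$ and $e_\rho$ are marked. A *visit* to $i$ sends the baton to $s_i$, and marks $e_i$ after the baton has reached $\mathit{back}$. The script $[i\,i']$ visits $i$ and then $i'$.

A visit to $\rho$ can only fire $\mathit{exit}_\rho$, and it preserves the position.

A visit to $\rho+1$ must first fire $\mathit{turn}_\rho$, since $e_{\rho+1}$ is empty. The baton is then on $s_\rho$. The transition $\mathit{turn}_{\rho-1}$ is disabled, because $\rho-1\not\equiv\rho+1\pmod 3$. So $\mathit{exit}_\rho$ fires, and the new position is $\rho+1$.

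Starting at position 0, the two orders give the visits
$$
1,2,0,1,2,0\qquad\text{and}\qquad 0,1,1,2,2,0 .
$$
Every visit is of one of the two kinds just described. The first sequence winds twice around $\mathbb Z/3\mathbb Z$, and the second winds once. ∎

**Lemma 4.5 (key lemma).** *Let $(x,v)$ be a configuration. Every execution of a round from $M(x,v)$ determines a vector $p\in\{0,1\}^d$ with $p\le v$, and every such $p$ is possible.*

*(a) If the step with this $p$ fails, the execution ends in a marking that enables no transition.*

*(b) Otherwise the round ends in $M(x',v')$.*

*(c) During the round, $\mathit{cnt}_j$ holds at most $v_j+4$ tokens, and every other place holds at most one.*

*(d) In two consecutive complete rounds, every transition occurs.*

*Proof.* *Probe cells.* When the probe cell of counter $j$ is opened, $\mathit{cnt}_j$ holds $v_j$ tokens. So $\mathit{no}_\gamma$ is enabled, and $\mathit{yes}_\gamma$ is enabled iff $v_j\ge1$. Let $p_j$ be the bit that is emitted.

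Closing the cell adds a token to $\mathit{cnt}_j$. The other of the two transitions then fires, and the cell emits $1-p_j$. Now $\mathit{cnt}_j$ holds $v_j$ tokens again. All this happens before any actuator is opened, since $m\ge4$.

*Logic cells.* The *value* of a cell is its value in the circuit on input $(x,p)$. The state cells have the values $x$ as members of $L_0$, and $x'$ as members of $L_m$. We claim that the following holds before iteration $k$ of part 1 of the master.

- For a logic cell $\gamma\in L_k$, the guard $g_{\gamma,\alpha,r}$ is marked iff $\alpha_r$ is the value of the $r$-th input of $\gamma$.
- Each logic cell of $L_{k-1}$ has used one row and emitted its value. The guards of that row are empty, and all guards of its other rows are marked.
- The row guards of all other logic cells are empty. The wheels of all logic cells outside $L_{k-1}$ are at $w_0$.

For $k=1$, this is the definition of $M(x,v)$, where the $i$-th state cell counts as having used row $x_i$. (Its wheels have length one.) Assume the claim for $k$.

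When a logic cell $\gamma\in L_k$ is opened, exactly one row is enabled, namely the row of its input values. So $\gamma$ emits its value. The emissions of $L_k$ mark guards in $L_{k+1}$. These guards were empty, because $L_{k-1}$, $L_k$ and $L_{k+1}$ are different layers.

When a logic cell $\gamma\in L_{k-1}$ is closed, its other $2^\ell-1$ rows fire once each, in some order. Counting the opening, the site $\mathit{out}_{\gamma,b}$ has then been visited exactly $n_{\gamma,b}$ times. So both wheels have made one full turn, and each bit has been emitted once. Hence the closing emits exactly the complement of the value.

Together with the closings of any probe cells in $L_{k-1}$, this marks exactly those guards $g_{\gamma',\alpha,r}$ in $L_k$ for which $\alpha_r$ differs from the value of the $r$-th input. These guards were empty. They are precisely the missing guards of the unused rows. So the claim holds for $k+1$.

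After iteration $m$, the guards of the logic cells and of their wheels are therefore as in a marking $M(x',\cdot)$.

*Counters.* An actuator emits its value and later the complement, and part 2 then runs $[2\,0]$. By Lemma 4.4, the two rotors of counter $j$ add $1+y_j$ and $1+z_j$ tokens. So $\mathit{cnt}_j$ holds $v'_j+3$ tokens before part 3.

In part 3, the guard $g_{\gamma,0}$ is empty, so only $\mathit{yes}_\gamma$ can move the baton away from $\mathit{in}_\gamma$. If $v'_j<0$, the baton gets stuck there. Otherwise $v'_j$ tokens remain, and the wheel of length four completes its turn without a further emission.

*The check.* As $x_1=0$, the first state cell emitted 1 when it was closed in iteration 1. It emitted $x'_1$ when it was opened in iteration $m$. So $\mathit{ok}$ is marked in part 4 iff $x'_1=0$, and otherwise the baton gets stuck.

This proves (a), (b) and (c). For (d), two consecutive rounds contain an opening and the subsequent closing of every cell. Together with parts 2 to 4 and Lemma 4.4, this accounts for all transitions. ∎

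**Theorem 4.6 (asymmetric choice).** *The net $N_{\mathcal M}$ can be computed in polynomial time, and it is live iff $\mathcal M$ cannot fail. All its places other than the $\mathit{cnt}_j$ are safe, and it is bounded if $\mathcal M$ is finite. Consequently, liveness of bounded ordinary asymmetric-choice nets is Ackermann-complete.*

*Proof.* Each cell contributes a constant number of nodes. If $\mathcal M$ can fail, then by Lemma 4.5(a) and (b) the net reaches a marking that enables nothing.

Otherwise, from any reachable marking we can finish the current round and execute two more. So the net is live by Lemma 4.5(d). The bounds on tokens follow from Lemma 4.5(c). The last statement follows from Proposition 4.2(b) and (K3). ∎

## 5 From asymmetric choice to arbitrary shapes

We use the following elementary shapes, where $w\ge1$ and $c\ge2$:
$$
\mathsf D_w=(w),\qquad \mathsf J=\begin{pmatrix}1\\1\end{pmatrix},\qquad \mathsf C=(1\ \ 1),\qquad \mathsf U_c=(1\ \ c),\qquad \mathsf A=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
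$$
A modification of a marked net is *faithful* if the new net is live iff the old one is, and is bounded whenever the old one is. We establish faithfulness with a standard simulation argument.

**Lemma 5.1 (simulation).** *Let $(N,M_0)$ and $(N',M_0')$ have transition sets $T\subseteq T'$, and call the members of $T'\setminus T$ auxiliary. Let $\sim$ relate reachable markings of $N$ to markings of $N'$, with $M_0\sim M_0'$. Suppose that the following holds whenever $M\sim M'$:*

1. *Firing an auxiliary transition at $M'$ gives a marking related to $M$.*
2. *If $t\in T$ is enabled at $M'$, then it is enabled at $M$, and the two successors are related.*
3. *If $t\in T$ is enabled at $M$, then some sequence of auxiliary transitions from $M'$ enables $t$.*

*Then each $t\in T$ is live in $N$ iff it is live in $N'$.*

*Proof.* By 1 and 2, deleting the auxiliary transitions turns a firing sequence from $M'$ into one from $M$, with related final markings. By 3, every firing sequence from $M$ arises in this way. So $t$ is dead at $M$ iff it is dead at $M'$. Also, every reachable marking of either net is related to a reachable marking of the other. ∎

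In each application, related markings agree on all unmodified places, and each $M$ is related to finitely many $M'$. Thus boundedness and the safeness of unmodified places are preserved. It then only remains to check that the auxiliary transitions are live when $N$ is.

Say that Γ *contains* a shape $E$ if there are $\kappa\in\Gamma$, a set $R$ of its rows and a set $Q$ of its columns with two properties:

- $E$ arises from the submatrix on $R\times Q$ by subtracting, from the non-zero entries of each row $s$, a number $o_s\ge0$ that is smaller than all of them.
- One column $t^*\in Q$ attains the largest entry of $\kappa$ in every row of $R$.

**Lemma 5.2 (embedding).** *If Γ contains $E$, then a cluster of shape $E$ can be faithfully replaced by one with a shape in Γ. Moreover:*

*(a) If some shape in Γ has an entry of at least $w$, then Γ contains $\mathsf D_w$.*

*(b) If some row has two different non-zero entries, then Γ contains $\mathsf U_c$ and $\mathsf D_c$ for some $c\ge2$.*

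*(c) Suppose that no row has two different non-zero entries. Then Γ contains $\mathsf J$ if it has a join, $\mathsf C$ if it has a choice, and $\mathsf A$ if it has an unequal conflict.*

*Proof.* Identify the nodes of the cluster with $R$ and $Q$, and add $o_s$ tokens to each $s\in R$. For each other row, add a place that holds as many tokens as the largest entry of $\kappa$.

A transition in $Q$ now consumes its column of $\kappa$. It keeps its old outputs and also returns everything that it takes in excess of $E$. For each other column, add a transition that returns all that it takes.

The old transitions keep their effects and their enabling conditions. The new ones have no effect, and they are enabled whenever $t^*$ is. So the replacement is faithful.

For (a), take the largest entry of a suitable row. For (b), take the largest entry $b$ of the row and a smaller non-zero entry $a$. Subtract $a-1$ to get $c=b-a+1\le b$.

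In (c), any column that is non-zero throughout $R$ can serve as $t^*$. This gives $\mathsf J$ and $\mathsf C$. If a shape has different columns, then by connectedness it has two different columns that are both non-zero in some row. In another row, exactly one of them is zero. These two rows and two columns give $\mathsf A$. ∎

**Lemma 5.3 (pairing and polling).** *An ordinary free-choice net can be faithfully turned into a $\{\mathsf J,\mathsf C\}$-net. The net $N_{\mathcal M}$ can be faithfully turned into a $\{\mathsf J,\mathsf A\}$-net in which both places of every $\mathsf A$-cluster are safe, and all places are safe if $d=0$.*

*Proof.* We use two folklore operations on ordinary nets.

*Pairing.* If $g^\bullet=g'^\bullet\neq\emptyset$, add an empty place $q$ and an auxiliary transition $g+g'\to q$. The former output transitions of $g$ and $g'$ take a token from $q$ instead. Relate markings by $M(g)=M'(g)+M'(q)$ and $M(g')=M'(g')+M'(q)$.

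*Polling.* If $s^\bullet=\{t_1,\dots,t_k\}$ with $k\ge1$, replace $s$ by places $s^1,\dots,s^k$. Add auxiliary transitions $s^i\to s^{i+1}$, with indices modulo $k$. The transition $t_i$ takes its token from $s^i$, and all tokens for $s$ go to $s^1$. Relate markings by $M(s)=\sum_iM'(s^i)$.

Lemma 5.1 applies to both operations. The pairing transition must occur once for every token taken from $q$. All polling transitions can occur whenever $M(s)\ge1$. So the auxiliary transitions are live if the old net is.

In a free-choice net, pair until each original cluster has one place, and then poll that place. In $N_{\mathcal M}$, pair the guards of each transition that has two, and poll every site. Each transition has a safe guard, so the places $q$ are safe. ∎

The next gadget is a binary counter with feedback; compare [HLW19].

**Lemma 5.4 (weights).** *A cluster of shape $\mathsf D_a$ can be faithfully replaced by $O(\log(a+1))$ clusters of shape $\mathsf D_2$.*

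*Proof.* Let $s$ and $t$ be the nodes of the cluster, and let $k\ge1$ be least with $2^k\ge a$. Replace $s$ by places $d_0,\dots,d_{k-1}$, with auxiliary transitions $2d_i\to d_{i+1}$ for $i<k-1$. All tokens for $s$ go to $d_0$, which initially gets $2^k-a$ further tokens. The transition $t$ takes two tokens from $d_{k-1}$ and also puts $2^k-a$ tokens on $d_0$. Relate markings by
$$
\textstyle\sum_i 2^iM'(d_i)=M(s)+2^k-a .
$$
If $t$ is enabled at $M'$, the sum is at least $2^k$, so $M(s)\ge a$. Conversely, let $M(s)\ge a$, and fire auxiliary transitions as long as possible. The places other than $d_{k-1}$ then contribute less than $2^{k-1}$, so $d_{k-1}$ holds at least two tokens.

Thus Lemma 5.1 applies. If $t$ occurs infinitely often, so does every auxiliary transition. ∎

**Lemma 5.5 (unequal weights).** *For each $c\ge2$, a cluster of shape $\mathsf A$ with safe places can be faithfully replaced by three clusters of shape $\mathsf U_c$ and one of shape $\mathsf D_c$.*

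*Idea.* We pool the two places, giving their tokens different values. This requires two thresholds whose ratio is less than 2, whereas $\mathsf U_c$ offers only the ratio $c$. So we build the threshold $c^2$ twice, and let one copy retain $c-1$ tokens forever.

*Proof.* Let the cluster consist of the places $p,r$ and the transitions $\mathit{skip}$ and $\mathit{take}$, with inputs $p$ and $p+r$. Put
$$
\pi=c^2-c+1,\qquad \rho=c-1,\qquad\text{so that}\qquad \rho<\pi<\pi+\rho=c^2 .
$$
Replace $p,r$ by four places $u,u',v,v'$ and the following transitions, where the dots stand for the old outputs:
$$
\begin{array}{ll}
u\to v, & c\,u\to u',\\
u'\to c\,u, & \mathit{take}\colon\ c\,u'\to\cdots,\\
 & c\,v\to v',\\
v'\to (c-1)\,v+u,\qquad & \mathit{skip}\colon\ c\,v'\to(c-1)\,v+\cdots .
\end{array}
$$
Each line is one cluster. Every token for $p$ becomes $\pi$ tokens for $u$, and every token for $r$ becomes $\rho$ tokens for $u$. This applies to the initial marking and to all output arcs. In addition, $v$ initially holds $c-1$ tokens.

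Put $\mu=M'(u)+cM'(u')$ and $\nu=M'(v)+cM'(v')-(c-1)$. Relate markings by
$$
\nu\ge0\qquad\text{and}\qquad\mu+\nu=\pi M(p)+\rho M(r).
$$
The auxiliary transitions preserve $\mu+\nu$. Apart from their old outputs, $\mathit{skip}$ lowers it by $\pi$ and $\mathit{take}$ lowers it by $\pi+\rho$. The two transitions that lower $\nu$ leave at least $c-1$ tokens on $v$, so $\nu\ge0$ is preserved.

If $\mathit{skip}$ is enabled at $M'$, then $\nu\ge\pi>\rho$. Since $r$ is safe, this gives $M(p)=1$. If $\mathit{take}$ is enabled, then $\mu\ge\pi+\rho$. Since both places are safe, this gives $M(p)=M(r)=1$. So conditions 1 and 2 of Lemma 5.1 hold.

While $\nu>0$, the place $v'$ is marked or can be marked by $c\,v\to v'$. Hence one unit can be moved from $\nu$ to $\mu$. So auxiliary transitions can bring all $\mu+\nu$ units to $u$, leaving $c-1$ tokens on $v$.

From there, if $M(p)=1$, we move $\pi$ tokens to $v$ and form $c$ tokens on $v'$, which enables $\mathit{skip}$. If also $M(r)=1$, we can instead form $c$ tokens on $u'$, which enables $\mathit{take}$. This is condition 3.

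In the latter case, each auxiliary transition can be made to occur. So they are all live if $\mathit{take}$ is. ∎

**Lemma 5.6 (joins).** *(a) A cluster of shape $\mathsf J$ with safe places can be faithfully replaced by one of shape $\mathsf D_2$.*

*(b) If Γ has a join, then any cluster of shape $\mathsf J$ can be faithfully replaced by clusters with shapes in Γ.*

*Proof.* (a) Merge the two places. As they are safe, their sum is at least 2 iff both are marked.

(b) Let the cluster have the places $p_1,p_2$ and the transition $j$. Choose $\kappa\in\Gamma$ with a column $t$ that has entries $w_1,w_2>0$ in two rows $s_1,s_2$. Let $W$ be the largest entry of $\kappa$.

Insert a cluster of shape $\kappa$ and an empty place $q$. Replace $p_i$ by $s_i$, turning each token for $p_i$ into $Ww_i$ tokens for $s_i$. The other places of $\kappa$ hold $W$ tokens each.

The transition $t$ returns what it takes from these other places and puts one token on $q$. The other transitions of $\kappa$ return all that they take. The transition $j$ now takes $W$ tokens from $q$. Relate markings by
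$$
M'(s_i)=w_i\,\bigl(W M(p_i)-M'(q)\bigr)\qquad(i=1,2),
$$
with $W$ tokens on each other place of $\kappa$. If $M'(q)\ge W$, then both $M(p_i)$ are positive. If both are positive and $M'(q)<W$, then $t$ is enabled. So Lemma 5.1 applies.

Suppose that the old net is live. From any reachable marking, fire $t$ until $W$ divides $M'(q)$, which the displayed equation permits. Then fire $j$ until $q$ is empty. From the related marking of the old net, take a shortest firing sequence that enables $j$. It does not contain $j$, so it can be fired unchanged in the new net.

Now all places of $\kappa$ hold at least $W$ tokens, and all its transitions are enabled. So the auxiliary transitions are live. Finally, replace the cluster of $q$, which has shape $\mathsf D_W$, by Lemma 5.2(a). ∎

**Theorem 5.7 (main result).** *For every set Γ of shapes, Live(Γ) and LiveBounded(Γ) have the complexities given in the table of Section 1. In its last three rows, hardness holds even for nets that are promised to be bounded.*

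*Proof.* The upper bounds are Proposition 3.5. For the lower bounds we replace clusters one at a time. For fixed Γ this takes polynomial time, since only finitely many of its shapes are used.

*Second row.* Start from the free-choice nets of (K5) and apply Lemma 5.3. By Lemma 5.2(c), Γ contains $\mathsf J$ and $\mathsf C$.

*Third row.* The nets of (K6) are bounded, and their clusters have shapes $\mathsf D_a$. Apply Lemma 5.4. By Lemma 5.2(a), Γ contains $\mathsf D_2$.

*Fourth row.* By Proposition 4.2(a), Theorem 4.6 and Lemma 5.3, liveness is PSPACE-hard for $\{\mathsf J,\mathsf A\}$-nets whose places are all safe. As Γ has no join, its shapes have one row each. One of these rows has different non-zero entries. So Γ contains $\mathsf U_c$, $\mathsf D_c$ and $\mathsf D_2$ for some $c\ge2$. Apply Lemmas 5.5, 5.6(a) and 5.2.

*Fifth row.* By Proposition 4.2(b), Theorem 4.6 and Lemma 5.3, liveness is Ackermann-hard for bounded $\{\mathsf J,\mathsf A\}$-nets whose $\mathsf A$-clusters have safe places. If some row in Γ has two different non-zero entries, replace the $\mathsf A$-clusters by Lemmas 5.5 and 5.2(b). Otherwise use Lemma 5.2(c). Then replace the $\mathsf J$-clusters by Lemma 5.6(b).

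In the last three cases all constructed nets are bounded, so the reductions apply to both problems. ∎

The same boundary governs whether adding tokens can destroy liveness.

**Corollary 5.8 (monotonicity).** *The live markings of every Γ-net form an upward closed set iff Γ has no unequal conflict.*

*Proof.* A blocking certificate for a marking is also one for every smaller marking. With Theorem 3.2, this gives one direction.

If Γ has an unequal conflict, it contains $\mathsf U_c$ or $\mathsf A$. The embedding of Lemma 5.2 only adds a fixed vector to the marking. So one example for each of these shapes suffices.

For $\mathsf U_c$, take the transitions $s\to(c+1)\,s$ and $c\,s\to 0$. With one token the net is live, because the number of tokens stays congruent to 1 modulo $c$. With $c$ tokens it can be emptied.

For $\mathsf A$, take
$$
a\to a',\qquad a'\to a,\qquad a+q\to q',\qquad a'+q'\to q+a+a' .
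$$
The marking $a+a'+q$ is live. From $a+a'+2q$ we can reach $2q'$, which enables nothing. ∎

## 6 Concluding remarks

Unless NP = PSPACE, the equal-conflict nets are the largest class defined by cluster shapes whose non-liveness has short certificates. Among the classes that admit a join, they are the largest whose liveness problem is primitive recursive, and this needs no complexity assumption. The same holds for liveness together with boundedness.

The classification leaves the arcs from transitions to places unrestricted. It therefore does not cover classes defined through those arcs, such as conservative nets or immediate observation nets. A classification that constrains both kinds of arcs remains open.
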